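\documentclass[reprint,amsmath,amssymb,aps]{revtex4-1}
\newcommand{\KK}{\mathsf{K}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\TT}{\mathcal{T}}
\begin{document}
\title{The critical beat frequency and the critical swing of coupled metronomes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Metronomes on a freely rotating platform are studied analytically in the model of Boda, N\'eda, Tyukodi and Tunyagi, with its impulsive escapement and without a small-angle expansion. For weak friction and weak coupling, the phases obey an inertial gradient equation with an explicit elliptic coupling function. The critical beat frequency seen in experiments and simulations is obtained in closed form. We prove that an infinite ensemble has no steady synchronized state below it. For swings up to $60^\circ$ we prove that the value is exact, both for a uniform frequency spread with any inertia and for every symmetric unimodal spread in the overdamped limit. We also show that any number of identical metronomes reach the in-phase state from almost every initial condition if their swing is below $A_*\approx70.9^\circ$. This angle is optimal.
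\end{abstract}
\maketitle

\section{Introduction}

The study of spontaneous synchronization began in 1665, with Huygens' two clocks on a common beam \cite{bennett}. Metronomes on a movable support are the modern form of that experiment. Since their number can be increased at will, they raise two further questions: when does a large population of slightly different oscillators find a common rhythm, and which rhythm is it?

Pantaleone \cite{panta} treated metronomes as van der Pol oscillators with a small swing and connected them with the Kuramoto model. Ulrichs, Mann and Parlitz \cite{ulrichs} simulated up to 100 metronomes and found a Kuramoto transition. Czolczynski and his group \cite{czol} reported states with three and five clusters for clocks on a beam.

Boda, N\'eda, Tyukodi and Tunyagi \cite{boda} placed metronomes on a rotating disk. They observed only in-phase synchronization, and only above a critical beat frequency. Their simulations of a mechanical model suggested a phase transition for large ensembles. Later experiments and simulations supported this picture \cite{boda2}, but to our knowledge the critical frequency has not been derived.

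Goldsztein, Nadeau and Strogatz \cite{gns} obtained local stability conditions for two metronomes with an impulsive escapement, keeping the cubic term of the pendulum force. Kato and Kori \cite{kato} analyzed two linear spring pendulums with a smooth escapement. Cross and his group \cite{cross} studied large arrays of weakly nonlinear oscillators with reactive coupling, and identified the amplitude dependence of the frequency as a source of synchronization.

For phase oscillators with sinusoidal coupling and frequency density $p$, the threshold is $2/[\pi p(0)]$ \cite{kuramoto}, and a uniform density gives a jump of the order parameter to $\pi/4$ \cite{pazo}. This theory does not carry over automatically. Higher harmonics change the onset \cite{daido} and can sustain synchronized states below the linear threshold \cite{komarov}. Inertia produces hysteresis \cite{tanaka}. For identical oscillators with nonsinusoidal coupling, Polyanskiy, Rigollet and Yao \cite{pry} gave a sufficient condition for global synchronization.

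Here we treat the model of Ref.~\cite{boda} at finite swing and for any number of metronomes. We first derive its slow dynamics, which has both inertia and infinitely many harmonics. We then find the exact range of swing angles in which in-phase motion is the only stable outcome. Finally, we derive the critical beat frequency and show that the half-period symmetry of the pendulum forbids steady synchronization below it. All results are analytical.

\section{Theoretical model}

In Ref.~\cite{boda}, $N$ pendulums of mass $m$ stand at the rim of a disk of radius $R$ and moment of inertia $J$. The disk angle $\phi$ and the pendulum angles $\theta_j$ obey
\begin{gather}
(J+NmR^2)\ddot\phi+mR\sum_jh_j\frac{d^2\sin\theta_j}{dt^2}\nonumber\\
+c_\phi\dot\phi+\sum_j\mathbb M_j=0,\label{disk}\\
I_j\ddot\theta_j+mRh_j\ddot\phi\cos\theta_j+mgh_j\sin\theta_j+c_\theta\dot\theta_j=\mathbb M_j.\label{pend}
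\end{gather}
Here $h_j$ is the distance from the pivot to the center of mass, $I_j=mh_j^2+J_j$, and $c_\phi,c_\theta$ are friction coefficients. The escapement $\mathbb M_j=M\delta(\theta_j)\dot\theta_j$ gives an angular momentum $M$ in the direction of motion at each passage through $\theta_j=0$. We call such a passage a tick.

Let $h$, $I$ and $\omega=\sqrt{mgh/I}$ be the nominal values. The platform mass per metronome is $m_p=(J+NmR^2)/(NR^2)$. The main dimensionless parameters are
\begin{equation}
c=\frac{c_\theta}{I\omega},\qquad \epsilon=\frac{(mh)^2}{Im_p},\qquad P=\frac{M}{c_\theta}.
\end{equation}
We measure time in units of $1/\omega$ and put $X=mhR\phi/I$. Then
\begin{gather}
\ddot X+c_p\dot X=-\frac\epsilon N\sum_j\Big[\frac{h_j}{h}\frac{d^2\sin\theta_j}{dt^2}+bcP\delta(\theta_j)\dot\theta_j\Big],\label{X}\\
\ddot\theta_j+\alpha_j^2(\sin\theta_j+\ddot X\cos\theta_j)+c_j\dot\theta_j=c_jP\delta(\theta_j)\dot\theta_j,\label{th}
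\end{gather}
with $\alpha_j^2=h_jI/(hI_j)$, $c_j=cI/I_j$, $b=I/(mhR)$ and $c_p=c_\phi/[(J+NmR^2)\omega]$.

As in the experiments, the phase $\psi_j$ is interpolated linearly between ticks. It advances by $\pi$ per tick and is a multiple of $2\pi$ at ticks with $\dot\theta_j>0$. We write
\begin{equation}
Z_n=\frac1N\sum_je^{in\psi_j},\qquad r_n=|Z_n|,
\end{equation}
so that $r=r_1$ is the Kuramoto order parameter.

\section{Model parameters and slow dynamics}
\label{slow}

Consider first an undamped pendulum with amplitude $0<A\le90^\circ$. Put $k=\sin(A/2)$ and $k'^2=1-k^2$. Let $\KK,\EE$ be the complete elliptic integrals and $q$ the nome for the modulus $k$ \cite{dlmf}. The energy is $e=2k^2$, the half-period is $\tau=2\KK$, and the frequency $\Omega=\pi/\tau$ has derivative
\begin{equation}
\Omega_e=-\Omega\,\frac{\EE-k'^2\KK}{4k^2k'^2\KK}<0 .
\end{equation}
The horizontal displacement is $S(t)=\sin\theta=-2k\,d(\mathrm{cn}\,t)/dt$. The Fourier series of $\mathrm{cn}$ gives
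\begin{equation}
S(t)=\sum_{n\ \rm odd}S_n\sin n\Omega t,\qquad S_n=\frac{8\Omega^2nq^{n/2}}{1+q^n}.\label{S}
\end{equation}

To first order in $c$, friction and drive change the energy by $cf(e)$ per tick, where
\begin{equation}
f(e)=2kP-8(\EE-k'^2\KK).
\end{equation}
The steady swing is therefore fixed by
\begin{equation}
M/c_\theta=4(\EE-k'^2\KK)/k,\label{amp}
\end{equation}
and is independent of the beat frequency. From now on $A$ denotes this swing. There $f'=-\lambda\tau$, with
\begin{equation}
\lambda=(\KK-\EE)/(k^2\KK)>0 .
\end{equation}

The coupling function, coupling strength and inertia will turn out to be
\begin{gather}
\Gamma(\psi)=\sum_{n\ \rm odd}\frac{\gamma_n}{n}\sin n\psi,\quad
\gamma_n=\frac{n^6q^{n-1}(1+q)^2}{(1+q^n)^2},\label{Gamma}\\
K=\frac\epsilon cF(A),\qquad \mu=\frac1{c\lambda},\label{K}\\
F(A)=\frac{8\Omega^8q\,(\EE-k'^2\KK)}{k'^2(1+q)^2(\KK-\EE)}.\label{F}
\end{gather}
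Note that $\gamma_1=1$, that $\Gamma(\psi+\pi)=-\Gamma(\psi)$, and that $F\simeq A^2/8$ for a small swing.

Let $e_j=\dot\theta_j^2/(2\alpha_j^2)+1-\cos\theta_j$. Let $d_j$ be its value just after a tick, minus the corresponding value for steady running on a fixed support. Let $\Omega_j$ be the frequency of that steady running.

\medskip\noindent\textbf{Result 1.} \emph{Fix $A$ and a constant $C$. Suppose that $K,c_p\le Cc$, that $b\le C$, and that $|h_j/h-1|$ and $|I_j/I-1|$ are at most $CK$. Suppose that initially $|d_j|\le CK$ and $|\dot X|\le C\epsilon$. If $c$ is small enough, there are functions $u_j=O(K)$ such that, at all later times,}
\begin{align}
\dot\psi_j&=\Omega_j+u_j+O(cK),\label{r1}\\
\mu\dot u_j&=-u_j+\frac KN\sum_l\Gamma(\psi_l-\psi_j)+O(cK).\label{r2}
\end{align}
\emph{The bound on $c$ and the error constants depend only on $A$ and $C$, not on $N$.}

\medskip\noindent\emph{Proof.} Note that $\epsilon=cK/F=O(c^2)$. We work on an interval where all $|d_j|\le C_1K$, and choose $C_1$ at the end.

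Since $\delta(\theta)\dot\theta$ is the derivative of $\frac12\mathrm{sgn}\,\theta$, the right side of (\ref{X}) is the derivative of a quantity of order $\epsilon$. Hence $\dot X$ remains $O(\epsilon)$. Eliminating $\ddot\theta_j$ with (\ref{th}) gives
\[
\ddot X=\frac\epsilon N\sum_l(\cos\theta_l+\dot\theta_l^2)\sin\theta_l+\mathcal R .
\]
The remainder $\mathcal R$ contains the kicks, each of size $O(\epsilon c/N)$. Its absolute integral over a unit time is $O(\epsilon c)$. Each pendulum is within $O(c)$ of the undamped motion with the same phase. Up to a remainder of the same kind, therefore,
\begin{equation}
\ddot X=-\frac\epsilon N\sum_l\ddot S(\psi_l/\Omega).\label{acc}
\end{equation}

On a fixed support, the energy after the next tick and the time to that tick are smooth functions of the present energy and of the parameters, because the crossing is transversal. The energy map is $e\mapsto e+\tilde cf(e)+O(c^2)$, with $\tilde c=c_j/\alpha_j=c[1+O(K)]$. Expanding about its fixed point, $d_j$ changes by $-c\lambda\tau d_j+O(c^2K)$. The phase velocity during the swing is $\Omega_j+\Omega_ed_j+O(cK)$.

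The motion of the platform changes the trajectory and the duration of the swing by $O(\epsilon)=O(cK)$. It therefore changes the friction loss and the energy of the kick by $O(\epsilon c)$. It also does the work $-\int\ddot X\cos\theta_j\,\dot\theta_j\,dt$. Phase differences vary by $O(c)$ during a swing, so by (\ref{S}) and (\ref{acc}) this work is, up to $O(\epsilon c)$,
\begin{multline*}
\frac\epsilon N\sum_l\int_0^\tau\dot S(t)\,\ddot S\Big(t+\frac{\psi_l-\psi_j}\Omega\Big)dt\\
=-\frac{\epsilon\tau S_1^2\Omega^3}{2N}\sum_l\Gamma(\psi_l-\psi_j).
\end{multline*}

Let $u_j$ interpolate $\Omega_ed_j$ linearly between ticks. Its change per tick is $O(cK)$, and a swing lasts $\tau+O(c)$. We obtain (\ref{r1}) and (\ref{r2}) with $K=\epsilon|\Omega_e|S_1^2\Omega^3/(2c\lambda)$, which is (\ref{K}).

Finally, (\ref{r2}) shows that $|u_j|$ never exceeds the larger of its initial value and $K\max|\Gamma|+O(cK)$. If $C_1$ is large and then $c$ is small, the bound $|d_j|\le C_1K$ is never reached. The estimates thus hold for all time. $\square$

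\medskip
Let $\nu_j$ be $\Omega_j$ minus its mean. Dropping the errors and passing to the frame that rotates with the mean frequency gives
\begin{equation}
\mu\ddot\psi_j+\dot\psi_j=\nu_j+\frac KN\sum_l\Gamma(\psi_l-\psi_j).\label{red}
\end{equation}
If also $\mu K\to0$, then $\psi_j+\mu u_j$ obeys (\ref{red}) with $\mu=0$, with relative error $O(c+\mu K)$. This is the overdamped limit.

Equation (\ref{red}) describes damped motion in the potential
\[
V=-\sum_j\nu_j\psi_j-\frac K{2N}\sum_{j,l}\sum_{n\ \rm odd}\frac{\gamma_n}{n^2}\cos n(\psi_j-\psi_l).
\]
Variational principles of this kind for weakly dissipative oscillators go back to Blekhman and Nagaev \cite{blekhman}. We call an equilibrium of (\ref{red}) a \emph{locked state}. The Hessian of $V$ is a positive multiple of
\begin{equation}
Q(v)=\frac1{2N^2}\sum_{j,l}\Gamma'(\psi_j-\psi_l)(v_j-v_l)^2 .\label{Q}
\end{equation}
A Hessian eigenvalue $\beta$ gives growth rates $z$ with $\mu z^2+z+\beta=0$. For every $\mu\ge0$, a locked state is therefore unstable if $Q$ takes a negative value. It is exponentially stable, up to a common rotation, if $Q(v)>0$ for all nonconstant $v$.

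The results below concern (\ref{red}). They pass to the mechanical model as follows. Fix $N$, $\mu K>0$ and the ratios $\nu_j/K$, and let $c\to0$. In the time variable $Kt$, the errors in Result 1 are a bounded perturbation of size $O(c)$.

An exponentially stable locked state then traps the mechanical system forever in a vanishing neighborhood, and so captures any initial condition that (\ref{red}) attracts to it. Conversely, suppose there is no locked state. By compactness, the energy of (\ref{red}) then drops by a fixed fraction of $K$ in each time $1/K$. The errors cannot undo this, so $V\to-\infty$ and the phase differences are unbounded.

\section{In-phase synchronization versus clustered states}

The stability of three equal clusters, $120^\circ$ apart, is decided by
\begin{equation}
D=-\Gamma'(2\pi/3)=\tfrac12-\gamma_3+\tfrac12(\gamma_5+\gamma_7)-\gamma_9+\dots
\end{equation}
We write $\sum'$ for a sum over odd $n\ge5$, and use
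\[
\gamma_n/\gamma_3\le(1+q^3)^2(n/3)^6q^{n-3}.
\]

For $A\le90^\circ$ we have $q\le e^{-\pi}$, which gives $\sum'n\gamma_n<0.21\gamma_3$. Also $q\,\partial_q\gamma_3\ge2\gamma_3$ and $|q\,\partial_q\gamma_n|\le n\gamma_n$. Hence $D$ decreases strictly with $A$. The series gives $D\approx0.0010$ at $q=0.0256$ and $D\approx-0.0029$ at $q=0.0257$. So $D$ has a single zero, at
\begin{equation}
A_*\approx70.9^\circ .
\end{equation}
For $A\le A_*$, the bound $q<0.0257$ yields
\begin{equation}
\gamma_3<0.507,\quad {\sum}'n^2\gamma_n<0.36\gamma_3,\quad{\sum}'\gamma_n<0.0144\gamma_3.\label{num}
\end{equation}

\medskip\noindent\textbf{Result 2.} \emph{Let $\mu\ge0$.}

\emph{(a) If $A<A_*$, then for every $N$ and all natural frequencies, every stable locked state has $r\ge\sqrt D>0$.}

\emph{(b) If $A<A_*$ and the metronomes are identical, then for every $N$ almost every solution of (\ref{red}) converges to the in-phase state.}

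\emph{(c) If $A_*<A\le90^\circ$, both statements fail whenever $3$ divides $N$: identical metronomes have an exponentially stable state with $r=0$.}

\medskip\noindent\emph{Proof of (a).} Suppose $Q\ge0$. We add the values of $Q$ on the vectors $v_j=\cos\psi_j$ and $v_j=\sin\psi_j$, a test familiar from the sinusoidal model \cite{ling}. With $r_0=1$, this gives
\begin{equation}
B=\sum_{n\ \rm odd}\gamma_n\big(r_n^2-\tfrac12r_{n-1}^2-\tfrac12r_{n+1}^2\big)\ge0 .
\end{equation}
We compare this with three equal clusters, for which $B=-D$. Put $\delta_n=r_n^2-1$ if $3$ divides $n$, and $\delta_n=r_n^2$ otherwise. With $\chi=1-r_3^2$,
\begin{multline}
B+D=r_1^2-\tfrac12r_2^2-\gamma_3\big(\chi+\tfrac12r_2^2+\tfrac12r_4^2\big)\\
+{\sum}'\gamma_n\big(\delta_n-\tfrac12\delta_{n-1}-\tfrac12\delta_{n+1}\big).\label{BD}
\end{multline}

Two estimates control the tail. First, average $1-\cos3s\psi\le s^2(1-\cos3\psi)$ over all phase differences. This gives $-s^2\chi\le\delta_{3s}\le0$ for integers $s\ge0$.

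Second, shift the phases so that $Z_3=r_3$. The mean of $|e^{3is\psi_j}-1|$ is then at most $s\sqrt{2-2r_3}\le s\sqrt{2\chi}$. Any $n$ not divisible by $3$ equals $3s\pm2$ with $s\le(n+2)/3$, so
\begin{equation}
r_n\le r_2+\tfrac13(n+2)\sqrt{2\chi}\qquad(3\nmid n).\label{rn}
\end{equation}

If $3$ divides $n$, the last bracket in (\ref{BD}) is at most zero. Otherwise exactly one of $n\pm1$ is divisible by $3$, and for $n\ge5$ the bracket is at most
\[
2r_2^2+\Big[\frac{4(n+2)^2}9+\frac{(n+1)^2}{18}\Big]\chi\le2r_2^2+n^2\chi .
\]
Using (\ref{num}) and $B\ge0$, we arrive at
\begin{equation}
r_1^2\ge D+(0.5+0.47\gamma_3)r_2^2+0.5\gamma_3r_4^2+0.64\gamma_3\chi .\label{key}
\end{equation}
This proves (a).

\medskip\noindent\emph{Proof of (b).} Take a locked state with $Q\ge0$ and all $\nu_j=0$. The field
\[
H(x)=\frac KN\sum_l\Gamma(x-\psi_l)=K\sum_{n\ \rm odd}\frac{\gamma_n}n\,\mathrm{Im}\big(\bar Z_ne^{inx}\big)
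\]
vanishes at every $\psi_j$. Averaging $e^{i\psi_j}H(\psi_j)=0$ over $j$ gives
\[
\sum_{n\ \rm odd}\frac{\gamma_n}n\big(\bar Z_nZ_{n+1}-Z_n\bar Z_{n-1}\big)=0 .
\]
In each product with $n\ge5$, at least one index is not divisible by $3$. By (\ref{rn}) the product is at most $r_2+\frac13(n+3)\sqrt{2\chi}$ in modulus. Isolating $n=1$ and using (\ref{num}), we find
\[
r_1(1-r_2)\le\gamma_3\big(0.34\,r_2+\tfrac13r_4+0.022\sqrt\chi\big).
\]
By the Cauchy--Schwarz inequality and (\ref{key}), the right side is at most
\[
r_1\Big[\frac{0.1156\gamma_3^2}{0.5+0.47\gamma_3}+\frac{2\gamma_3}9+0.00076\gamma_3\Big]^{1/2}\le0.392\,r_1 .
\]
Since $r_1>0$ by (a), we get $r_2\ge0.608$. Inserting this in (\ref{key}) and using $\gamma_3<0.507$,
\begin{equation}
r_1\ge0.608\sqrt{0.5+0.47\gamma_3}>1.0144\gamma_3>\sum_{n\ge3}\gamma_n.\label{dom}
\end{equation}

Now follow the closed curve $W(x)=H'(x)+iH(x)$. Its first harmonic is a circle of radius $Kr_1$, and its $n$th harmonic has modulus at most $K\gamma_n$. By (\ref{dom}), $W$ avoids the origin and winds once around it. At a zero of $H$ we have $d(\arg W)/dx=1$, so every crossing of the real axis is counterclockwise. Hence $H$ has exactly two zeros. They are antipodal, because $H(x+\pi)=-H(x)$.

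If both zeros were occupied, the indicator vector of one group would give $Q<0$, since $\Gamma'(\pi)<0$. Thus the state is the in-phase state. That state is exponentially stable because $\Gamma'(0)>0$.

The rest is standard. The potential is analytic on a torus, so every solution converges to a single equilibrium. This is {\L}ojasiewicz's theorem for $\mu=0$ and its extension by Haraux and Jendoubi for $\mu>0$ \cite{hj}. By the center-stable manifold theorem \cite{shub}, an equilibrium with an unstable direction has a neighborhood in which the trapped orbits form a null set. Countably many such neighborhoods cover all equilibria other than the in-phase state. Hence only a null set of solutions converges to them.

\medskip\noindent\emph{Proof of (c).} Three equal clusters $120^\circ$ apart form a locked state, because $\Gamma$ is odd. Apart from the common rotation, the Hessian eigenvalues are $K\Gamma'(2\pi/3)$ between clusters and $K[\Gamma'(0)+2\Gamma'(2\pi/3)]/3$ within clusters. Both are positive when $D<0$. $\square$

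\section{The critical beat frequency of large ensembles}

We now let $N\to\infty$, with the detunings distributed according to a density $p$ of maximum $p_{\max}$. By a \emph{steady state} we mean the following. In some uniformly rotating frame, the phase distribution $\rho$ and its field
\begin{equation}
H(x)=K\int\Gamma(x-y)\,\rho(dy)
\end{equation}
do not depend on time. The metronomes of detuning $\nu$ are distributed according to an invariant measure of
\begin{equation}
\mu\ddot x+\dot x=\nu-H(x).\label{one}
\end{equation}
This includes partially locked states, clustered states, and all branches of a hysteresis loop made of such states. Put
\begin{equation}
K_c=\frac2{\pi p_{\max}} .
\end{equation}

\medskip\noindent\textbf{Result 3.}

\emph{(a) Let $A\le A_*$ and $\mu\ge0$, and let $p$ be any bounded density. If $K<K_c$, every steady state has $r=0$.}

\emph{(b) Let $A\le60^\circ$ and $\mu=0$. Let $p$ be even, continuous at zero and nonincreasing for $\nu>0$. For every $K>K_c$ there is a steady state whose order parameter $r(K)$ is positive and nondecreasing in $K$. As $K\downarrow K_c$, $r(K)\to0$ if $p$ has a strict maximum, and $r(K)\to\pi/4$ if $p$ is uniform.}

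\emph{(c) Let $A\le60^\circ$ and $\mu\ge0$, and draw $N$ frequencies independently and uniformly from an interval of length $2\Delta$, so that $K_c=4\Delta/\pi$. Almost surely, for all large $N$, there is no locked state if $K<K_c$. If $K>K_c$, there is an exponentially stable locked state whose order parameter tends to $r(K)$.}

\medskip
In physical units the coupling rate is $\omega K=F(A)(mh\omega)^2/(m_pc_\theta)$. Sliding the upper weight toward the pivot raises $h$ and lowers $J_j$. It also raises $\omega$, because $mh^2\le J_j$ for the bob of Ref.~\cite{boda}. The swing (\ref{amp}) does not change. At a fixed frequency spread, $\omega K$ therefore crosses its critical value at most once.

Using $mh=I\omega^2/g$, the crossing occurs at
\begin{equation}
\boxed{\ \omega_c^6=\frac{2g^2m_pc_\theta}{\pi p_{\max}\,F(A)\,I^2}\ }\label{wc}
\end{equation}
Here $I$ is taken at the critical setting, and $p$ is the density of the free-running angular frequencies in physical units. The critical beat frequency is $60\,\Omega\,\omega_c/\pi$ beats per minute. For a normal spread with standard deviation $\sigma$, one has $1/p_{\max}=\sqrt{2\pi}\,\sigma$. Result 1 requires the tails of such a spread to be truncated, and Result 3 covers the truncated density as well.

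\medskip\noindent\emph{Proof of (a).} If $H\equiv0$, then $r=0$. Otherwise $H$ is analytic and has finitely many critical points. We bound $\int H'd\rho$ from above.

By the Poincar\'e recurrence and Poincar\'e--Bendixson theorems, an invariant measure of (\ref{one}) is carried by rest points and periodic orbits. Friction prevents an orbit from returning to one of its turning points. So $\xi=\dot x$ has no zero on a periodic orbit. Differentiating (\ref{one}) gives $\mu\ddot\xi+\dot\xi=-H'\xi$. We divide by $\xi$ and average over a period:
\[
\langle H'\rangle=-\mu\big\langle(\dot\xi/\xi)^2\big\rangle\le0 .
\]
The drifting metronomes thus contribute at most zero.

The resting metronomes satisfy $\nu=H(x)$. On each interval where $H$ is monotone, their density is therefore at most $p_{\max}|H'|$, and the critical points carry no mass. Consequently
\[
\int H'd\rho\le p_{\max}\int_{H'>0}H'^2dx=\frac{p_{\max}}2\int_0^{2\pi}H'^2dx .
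\]
The last equality uses the half-period symmetry $H'(x+\pi)=-H'(x)$. In Fourier terms the inequality reads
\[
K\sum_{n\ \rm odd}\gamma_nr_n^2\le\frac\pi2\,p_{\max}K^2\sum_{n\ \rm odd}\gamma_n^2r_n^2 .
\]
All $\gamma_n\le1$ by (\ref{num}). If $K<K_c$, every odd $r_n$ must therefore vanish, and $H\equiv0$.

\medskip\noindent\emph{Proof of (b).} For $A\le60^\circ$ we have $q<0.018$ and $\gamma_3<0.25$. As a function of $\cos x$, $\Gamma'(x)$ is the Chebyshev series $\sum\gamma_nT_n$. Since $T_3'\ge-3$ and $|T_n'|\le n^2$, its slope is at least $1-3.36\gamma_3>0$. Hence $\Gamma'$ decreases strictly on $[0,\pi]$.

For $0<x,y<\pi/2$, the distance $|x-y|$ is smaller than both $x+y$ and $\pi-x-y$. It follows that
\begin{equation}
\Gamma'(x-y)\pm\Gamma'(x+y)>0 .\label{pos}
\end{equation}

Define the symmetric operator
\[
(\TT U)(x)=\int_{-\pi/2}^{\pi/2}\Gamma'(x-y)U(y)\,dy .
\]
It has three properties. By (\ref{pos}), it preserves positivity on $(0,\pi/2)$, for both even and odd functions. For odd $n$ it maps $\sin nx$ to $\frac\pi2\gamma_n\sin nx$. For odd $U$ it satisfies $(\TT U)'=\TT U'$, because the boundary terms cancel by the half-period symmetry.

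Let $\Phi(\nu)=\int_0^\nu p$. This function is odd, bounded, and concave for $\nu>0$. We solve
\begin{equation}
H=K\,\TT\Phi(H)\label{ham}
\end{equation}
by monotone iteration, a classical method for concave equations \cite{kras}.

Since $K>K_c$, the equation $a=\frac\pi2K\Phi(a)$ has a positive root. Take the largest one. By concavity, $\Phi(a\sin x)\ge\Phi(a)\sin x$ on $[0,\pi/2]$. Hence $K\TT\Phi(a\sin x)\ge a\sin x$ there.

The iterates that start from $a\sin x$ thus form a bounded increasing sequence on $[0,\pi/2]$. Each is odd and nondecreasing in $x$, by the first and third properties. Their limit solves (\ref{ham}) and satisfies $H\ge a\sin x$ on $[0,\pi/2]$. Differentiation gives
\begin{equation}
H'=K\,\TT\rho_L,\qquad\rho_L=p(H)H' .\label{rhoL}
\end{equation}
In particular, $H'>0$ for $|x|<\pi/2$.

Place each metronome with $|\nu|<H(\pi/2)$ at $x=H^{-1}(\nu)$. These have density $\rho_L$, and by (\ref{rhoL}) they generate the field $H$. The others drift, with density proportional to $1/|\nu-H(x)|$. The densities for $\nu$ and $-\nu$ add up to a $\pi$-periodic function, which generates no field. We have constructed a steady state, with
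\[
r(K)=\int_{-\pi/2}^{\pi/2}\sin x\,\Phi(H)\,dx\ge\frac aK>0 .
\]
Both $a$ and the iterates are nondecreasing in $K$, and so is $r$.

As $K\downarrow K_c$, $H$ decreases on $[0,\pi/2]$ to a solution of (\ref{ham}) at $K_c$. Multiplying by $\sin x$ and integrating gives
\[
\int\sin x\,[\,p(0)H-\Phi(H)]\,dx=0 .
\]
The integrand is nonnegative, so $\Phi(H)=p(0)H$. If $p$ has a strict maximum, this forces $H=0$. If $p$ is uniform on $[-\Delta,\Delta]$, it gives $|H|\le\Delta$ and $H=\frac2\pi\TT H$. Since $\gamma_n<1$ for $n\ge3$, $H$ is a multiple of $\sin x$. As $a=\pi K/4\to\Delta$, we get $H=\Delta\sin x$ and $r=\pi/4$.

\medskip\noindent\emph{Proof of (c).} Let $K<K_c$, and suppose that locked states exist for infinitely many $N$. Their empirical distributions have a weak limit, which is a steady state with $\nu=H(x)$ for all metronomes. The proof of (a) gives $H\equiv0$. This contradicts the uniform distribution of $\nu$.

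Let $K>K_c$. Then $H(\pi/2)\ge a=\pi K/4>\Delta$, so the state built in (b) is fully locked and does not depend on $\mu$. Its density $\rho=H'/(2\Delta)$ is supported on $[-x_0,x_0]$ with $x_0<\pi/2$, and is bounded below there.

Let $\TT_0$ be the compression of $\TT$ to this interval. With $U=v\rho$, the continuum version of (\ref{Q}) becomes
\[
KQ(v)=2\Delta\|U\|^2-K\langle U,\TT_0U\rangle .
\]
By (\ref{pos}), the Perron--Jentzsch theorem applies separately to even and to odd functions. Among even functions, $\rho$ is a positive eigenfunction by (\ref{rhoL}). Its eigenvalue $2\Delta/K$ is therefore the largest, and it is simple.

Among odd functions, the largest eigenvalue $\beta$ has an eigenfunction $U\ge0$ on $(0,x_0)$. Now $\Phi(H)$ equals $H/(2\Delta)$ on $(0,x_0)$ and is positive on $(x_0,\pi/2)$. So (\ref{ham}) gives $H>(K/2\Delta)\TT_0H$ on $(0,x_0)$. Pairing with $U$ yields $\beta<2\Delta/K$. Since $\TT_0$ is compact, $Q(v)$ is at least a positive multiple of the variance of $v$.

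To pass to finite $N$, order the metronomes by frequency and label them by $\zeta\in(0,1)$. The detunings form a step function $\nu_N(\zeta)$ of mean zero. Almost surely, it converges uniformly to $\Delta(2\zeta-1)$. The locking equation is
\[
\nu_N(\zeta)=K\int_0^1\Gamma\big(x(\zeta)-x(\zeta')\big)\,d\zeta' .
\]

At the continuum solution, the derivative of the right side in $L^\infty$ is multiplication by $H'\ge\mathrm{const}>0$, minus a compact operator. By the bound on $Q$, its kernel consists of the constants. It is therefore invertible on functions of mean zero. The implicit function theorem gives solutions $x_N$ that converge uniformly to the continuum one.

Their fields are strictly increasing on a neighborhood of $[-x_0,x_0]$. Hence $x_N$ is constant wherever $\nu_N$ is, and it is a locked state of $N$ metronomes. The bound on $Q$ survives a small uniform change of the phases, so this state is exponentially stable. $\square$

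\medskip
For a nonuniform spread with $\mu>0$, the transition can still be located closely. The first harmonic obeys the known dispersion relation of the inertial Kuramoto model \cite{barre},
\[
1=\frac K2\int\Big[\frac1{z-i\nu}-\frac\mu{1+\mu(z-i\nu)}\Big]p(\nu)\,d\nu .
\]
For $p$ as in (b), the right side is real for $z>0$ and vanishes as $z\to\infty$. Its limit as $z\downarrow0$ is at least $K/K_c-\mu K/2$. If $\mu K_c<2$, the incoherent state is therefore linearly unstable for $K>K_c/(1-\mu K_c/2)$, while Result 3(a) excludes steady synchronization for $K<K_c$.

\section{Conclusions}

The two central observations of Ref.~\cite{boda}, a critical beat frequency and the selection of in-phase motion, have been derived from the mechanical model at finite swing.

The critical frequency is given by (\ref{wc}). Despite inertia and higher harmonics, no steady synchronized state exists below it. For swings up to $60^\circ$, the synchronized branch starts there continuously for a normal spread in the overdamped limit. For a uniform spread it starts with a jump to $r=\pi/4$, at any inertia. In-phase motion is selected by any number of identical metronomes up to a swing of about $70.9^\circ$. Beyond that angle, three clusters can beat in turn while the order parameter stays at zero.

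These results have limits. They are asymptotic for weak friction and weak coupling, with initial amplitudes near the free-running ones. Collective states that are not steady have not been excluded below the threshold. The dynamical stability of the partially locked states in Result 3(b) has not been proved. We have also not compared (\ref{wc}) with the value of 185 beats per minute in Ref.~\cite{boda}, since the drive is quoted there in units from which the swing cannot be inferred.

Both predictions can be tested on the rotating platform. Equation (\ref{wc}) contains only separately measurable quantities, and the critical swing contains no parameter at all.

\end{document}
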